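# Rank tests for homogeneity of scatter without asymptotic linearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hallin and Paindaveine (2008) found the null and local limit laws of their signed-rank tests for equality of $m$ scatter matrices, and proved that the tests are locally asymptotically most stringent. We give a short, complete proof of their theorem under the same hypotheses. The hardest part of the original proof, an asymptotic linearity theorem for aligned ranks, turns out to be unnecessary. We approximate the rank scores directly by a smooth even function of the residuals. The effect of estimating the locations then vanishes by parity, and the effect of estimating the common scatter cancels between samples.

## 1. Previous work and what is new

The result is Theorem 5.1 of Hallin and Paindaveine [HP]. I know of no other proof of it. The original proof has four parts.

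1. Uniform local asymptotic normality (Proposition 4.1 of [HP], for whose proof the reader is referred to another paper).
2. An asymptotic representation of the rank statistics at the true parameter (Lemma 4.1). It uses two Hájek projection theorems, one for scale and one for shape.
3. Asymptotic linearity in the nuisance parameters (Proposition 4.2). For scale, the score is truncated and the error is split into five terms. These are controlled by Lemmas A.1–A.3 in an iterated limit, and the drift is identified by comparing limit laws. The shape part is left as an extension of [HOP]. The drift finally cancels in the test statistic.
4. Le Cam's theory of most stringent tests [LC, §11.9].

Later work on related models, such as [HPV], also goes through asymptotic linearity. A general result of this kind for likelihoods is given in [HAW].

**The new step is Proposition 2 below, which replaces parts 2 and 3 together.** An $L^2$ approximation of rank scores may be changed by $o(1)$, so we are free to choose it smooth, even and compactly supported. After this choice, one mean and one variance calculation dispose of the nuisance parameters. No drift is computed, and scale and shape are treated at once. Local asymptotic normality (LAN) is needed at a single point only. We also prove LAN and stringency directly, so no result of [HP] or its companion papers, and no theorem on rank statistics, is assumed.

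Several ingredients are classical. The use of exchangeability and of smooth approximating scores goes back to Hájek [H1, H2], the transfer to aligned ranks by contiguity to Jurečková [J], and discretization to Le Cam (see [K, Lemma 4.4]). That symmetry can make estimated locations harmless in scale problems is known from [Rag, Ran]. Averaging power over spheres is due to Wald [W].

Besides basic probability and the Neyman–Pearson lemma, we use two textbook facts.

**(T1)** [V, Theorem 7.2]. Let $p_h$ be densities such that $h\mapsto\sqrt{p_h}$ is differentiable in $L^2$ at $0$, with derivative $\frac12\ell\sqrt{p_0}$. Then $E\ell=0$ under $p_0$. For i.i.d. $X_j\sim p_0$ and $h_r\to h$,
$$\sum_{j\le r}\log\frac{p_{h_r/\sqrt r}}{p_0}(X_j)=r^{-1/2}\sum_{j\le r}\langle h,\ell(X_j)\rangle-\tfrac12E\langle h,\ell\rangle^2+o_P(1).$$

**(T2)** Le Cam's first and third lemmas [V, 6.4–6.7]. Suppose $(Y_n,\log dP_n'/dP_n)\Rightarrow(Y,\Lambda)$ under $P_n$, with $\Lambda\sim\mathcal N(-v/2,v)$. Then $P_n$ and $P'_n$ are mutually contiguous, and under $P_n'$ the limit law of $Y_n$ is $B\mapsto E[1_B(Y)e^\Lambda]$. If $(Y,\Lambda)$ is Gaussian, this is the law of $Y+\operatorname{Cov}(Y,\Lambda)$.

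## 2. The theorem

Fix $k\ge1$, $m\ge2$ and $\alpha\in(0,1)$. Let $\mathbb S$ be the space of symmetric $k\times k$ matrices, with $\langle A,B\rangle=\operatorname{tr}AB$, and put $A^\circ=A-(\operatorname{tr}A/k)I$. All norms $|\cdot|$ are Euclidean. Operators on $\mathbb S$ act componentwise on $\mathbb S^m$.

### Assumptions

**(A)** We observe $X_{ij}=\theta_i+\Sigma_i^{1/2}\varepsilon_{ij}$ for $i\le m$ and $j\le n_i$. The $\Sigma_i$ are positive definite, and the $\varepsilon_{ij}$ are independent copies of a vector $\varepsilon\in\mathbb R^k$ with density $p(x)\propto g(|x|)$. Here $g>0$ a.e., and the distribution function $G$ of $|\varepsilon|$ satisfies $G(1)=1/2$.

We write $g\in\mathcal F_a$ if, in addition, $g$ is locally absolutely continuous on $(0,\infty)$ and $\varphi_g=-g'/g$ satisfies
$$E\big[(1+|\varepsilon|^2)\,\varphi_g(|\varepsilon|)^2\big]<\infty.\tag{1}$$
For such $g$, put $K_g(u)=G^{-1}(u)\,\varphi_g(G^{-1}(u))$.

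**(B)** $N:=\min_in_i\to\infty$ as $n:=\sum_in_i\to\infty$. We put $\lambda_{n,i}=n_i/n$ and $\lambda_n=(\lambda_{n,i})_{i\le m}$.

**(C)** The score $K:(0,1)\to\mathbb R$ is continuous and nonconstant, $\int_0^1K=k$, and $K=K_1-K_2$ with $K_1,K_2$ nondecreasing and square-integrable. (Section 7 comments on the wording in [HP].)

The null hypothesis is $\Sigma_1=\dots=\Sigma_m$. Write a null parameter as $\vartheta=(\theta_1,\dots,\theta_m,\Sigma)$ and the corresponding law of the data as $P_\vartheta$. Let
$$\rho_n(\vartheta',\vartheta)=\max_i\sqrt{n_i}\,\big(|\theta_i'-\theta_i|+|\Sigma'-\Sigma|\big).$$

**(D)** The estimator $\hat\vartheta$ takes null values. For each null $\vartheta$ and each $g$, we have $\rho_n(\hat\vartheta,\vartheta)=O_P(1)$ under $P_\vartheta$. For each $b$, the number of possible values of $\hat\vartheta$ in $\{\rho_n(\cdot,\vartheta)\le b\}$ stays bounded as $n\to\infty$.

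These are conditions (D1)–(D3) of [HP]. They are stated there in the smoothly equivalent coordinates $\Sigma=\sigma^2V$, $\det V=1$.

### The test

For a null $\vartheta$, let $Z_{ij}(\vartheta)=\Sigma^{-1/2}(X_{ij}-\theta_i)$, and let $R_{ij}$ be the rank of $|Z_{ij}|$ among all $n$ such norms. Put
$$W_{ij}(\vartheta)=K\Big(\frac{R_{ij}}{n+1}\Big)\frac{Z_{ij}Z_{ij}^\top}{|Z_{ij}|^2},\qquad S_i=\frac1{n_i}\sum_jW_{ij}(\hat\vartheta),\qquad\bar S=\sum_i\lambda_{n,i}S_i .$$
Ties and zero residuals may be handled by any convention.

Let $\mathcal J(K,K')=\int_0^1KK'$ and $\mathcal L(K,K')=\mathcal J(K,K')-k^2$ for two scores $K,K'$. Define an operator on $\mathbb S$ by
$$C_{K,K'}A=\frac{\mathcal L(K,K')}{k^2}(\operatorname{tr}A)\,I+\frac{2\mathcal J(K,K')}{k(k+2)}A^\circ .\tag{2}$$
By (C), $C_K:=C_{K,K}$ is positive definite. With $T_n=(\sqrt{n_i}(S_i-\bar S))_{i\le m}$, the statistic (5.1) of [HP] is
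$$Q_K=|C_K^{-1/2}T_n|^2=\sum_{i<l}\frac{n_in_l}{n}\left\{\frac{(\operatorname{tr}(S_i-S_l))^2}{\mathcal L(K,K)}+\frac{k(k+2)}{2\mathcal J(K,K)}\,|(S_i-S_l)^\circ|^2\right\}.\tag{3}$$
The test $\phi^K$ rejects when $Q_K>\chi^2_{d;1-\alpha}$, where $d=(m-1)k(k+1)/2$.

### Local alternatives and stringency

Fix a null $\vartheta$ and $g\in\mathcal F_a$. For $h=(t,H)\in(\mathbb R^k)^m\times\mathbb S^m$, let $P_{n,h}$ be the law with locations and scatters
$$\theta_i+n_i^{-1/2}\Sigma^{1/2}t_i,\qquad\Sigma^{1/2}(I+n_i^{-1/2}H_i)\Sigma^{1/2}.$$
Thus $P_{n,0}=P_\vartheta$. Define an orthogonal projection of rank $d$ on $\mathbb S^m$ by
$$(\Pi_nH)_i=H_i-\sqrt{\lambda_{n,i}}\sum_l\sqrt{\lambda_{n,l}}\,H_l .$$
Then $P_{n,h}$ satisfies the null hypothesis exactly when $\Pi_nH=0$. If $\lambda_n\to\lambda$, where zero entries are allowed, we write $\Pi=\lim\Pi_n$. This is again a projection of rank $d$.

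As usual in Le Cam's theory, level and regret refer to these local experiments (compare [L, §S2.5]). Let $\mathcal C_\alpha$ be the class of test sequences $\phi=(\phi_n)$ such that $\limsup E_{n,h_n}\phi_n\le\alpha$ for every null $\vartheta$, every $g\in\mathcal F_a$, and every bounded sequence $h_n$ with $P_{n,h_n}$ null.

When $\lambda_n$ converges, the envelope power and the maximal regret at $(\vartheta,g)$ are
$$\beta^*(h)=\sup_{\phi\in\mathcal C_\alpha}\limsup_nE_{n,h}\phi_n,\qquad\operatorname{reg}(\phi)=\sup_{h:\,\Pi H\ne0}\big\{\beta^*(h)-\liminf_nE_{n,h}\phi_n\big\}.$$
A member of $\mathcal C_\alpha$ is *locally asymptotically most stringent at $g$* if it minimizes $\operatorname{reg}$ over $\mathcal C_\alpha$, for every null $\vartheta$ and along every subsequence on which $\lambda_n$ converges.

**Theorem** ([HP, Theorem 5.1]). *Assume (A)–(D). Let $\vartheta$ be null and $g\in\mathcal F_a$.*

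*(i) Under $P_\vartheta$, $Q_K\Rightarrow\chi^2_d$. If $\lambda_n\to\lambda$ and $h_n\to(t,H)$, then $Q_K\Rightarrow\chi_d^2(\kappa)$ under $P_{n,h_n}$. With $D_{il}=\sqrt{\lambda_l}H_i-\sqrt{\lambda_i}H_l$, the noncentrality parameter is*
$$\kappa=\frac{\mathcal L(K,K_g)^2}{4\mathcal L(K,K)}\sum_{i<l}\Big(\frac{\operatorname{tr}D_{il}}k\Big)^2+\frac{\mathcal J(K,K_g)^2}{2k(k+2)\mathcal J(K,K)}\sum_{i<l}|D_{il}^\circ|^2.\tag{4}$$

*(ii) The rejection probability of $\phi^K$ tends to $\alpha$ under $P_\vartheta$, and $\phi^K\in\mathcal C_\alpha$.*

*(iii) If $K_g$ satisfies (C), then $\phi^{K_g}$ is locally asymptotically most stringent at $g$.*

The alternatives in [HP] perturb $\sigma^2$ by $n_i^{-1/2}s_i^2$ and $V$ by $n_i^{-1/2}v_i$, up to smaller terms, with $\operatorname{tr}(V^{-1}v_i)=0$. They correspond to
$$H_i=(s_i^2/\sigma^2)I+V^{-1/2}v_iV^{-1/2}.$$
The two sums in (4) are then $r^{II}_{\vartheta,\tau}$ and $r^{III}_{\vartheta,\tau}$ of [HP], so (4) is their formula (5.4).

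## 3. Local asymptotic normality

Fix $\vartheta$ and $g$ as in the theorem. From now on $\varepsilon_{ij}$ denotes $Z_{ij}(\vartheta)$, and probabilities refer to $P_\vartheta$ unless stated otherwise. Put
$$\psi_K(x)=K(G(|x|))\frac{xx^\top}{|x|^2},\qquad\xi_n^K=\Big(n_i^{-1/2}\sum_j\big(\psi_K(\varepsilon_{ij})-I\big)\Big)_{i\le m},$$
$$\zeta_n=\Big(n_i^{-1/2}\sum_j\varphi_g(|\varepsilon_{ij}|)\frac{\varepsilon_{ij}}{|\varepsilon_{ij}|}\Big)_{i\le m},\qquad\Delta_n=\big(\zeta_n,\tfrac12\xi_n^{K_g}\big).$$
Let $\Gamma$ be the covariance operator of $\Delta_n$. It does not depend on $n$.

**Lemma 1.** *We have $\int_0^1K_g=k$. For bounded $h_n$,*
$$\log\frac{dP_{n,h_n}}{dP_{n,0}}=\langle h_n,\Delta_n\rangle-\tfrac12\langle h_n,\Gamma h_n\rangle+o_P(1),\tag{5}$$
*and $P_{n,h_n}$ and $P_{n,0}$ are mutually contiguous.*

*Proof.* The function $\sqrt g$ is locally absolutely continuous, with derivative $-\frac12\varphi_g\sqrt g$. To see this, let $c\downarrow0$ in $\sqrt{g+c}$, whose derivative is dominated by the locally integrable function $|\varphi_g|\sqrt g$. Hence $s=\sqrt p$ has gradient
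$$\nabla s(x)=-\tfrac12\varphi_g(|x|)\,s(x)\,x/|x|.$$
By (1), $\nabla s$ belongs to $L^2_w:=L^2((1+|x|)^2dx)$.

Take $(t,H)\in\mathbb R^k\times\mathbb S$ with $\eta=|t|+|H|\to0$. The root density with location $t$ and scatter $I+H$ is $\det(I+H)^{-1/4}s(x+v(x))$, where
$$v(x)=(I+H)^{-1/2}(x-t)-x=-t-\tfrac12Hx+O\big(\eta^2(1+|x|)\big).$$
Put $\tau_u(x)=x+uv(x)$. For almost every $x$,
$$s(x+v(x))-s(x)=\int_0^1\nabla s(\tau_u(x))\cdot v(x)\,du.\tag{6}$$
Indeed, the chain rule holds on any nondegenerate segment that avoids $0$, since the radius along it is smooth and has at most one critical point. For $k\ge2$, the points $x$ whose segment meets $0$ lie on the smooth curve $u\mapsto\tau_u^{-1}(0)$, a null set. For $k=1$, $s$ is even and $s'\in L^2$, so $s$ is absolutely continuous across $0$ as well.

Composition with $\tau_u$ is uniformly bounded on $L^2_w$. It tends to the identity, uniformly in $u$, on each continuous compactly supported function, and these are dense. So $\sup_u\|\nabla s\circ\tau_u-\nabla s\|_{L^2_w}\to0$. Since $|v(x)|=O(\eta)(1+|x|)$, the right side of (6) equals $\nabla s\cdot v+o(\eta)$ in $L^2(dx)$.

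Also $\det(I+H)^{-1/4}=1-\frac14\operatorname{tr}H+O(\eta^2)$. Thus the root density is differentiable in $L^2$, with score
$$\ell(x)=\Big(\varphi_g(|x|)\frac{x}{|x|},\ \tfrac12\big(\psi_{K_g}(x)-I\big)\Big).$$
By (T1), $E\ell=0$, and taking a trace gives $\int K_g=k$. For the other claims we may pass to subsequences on which $h_n$ converges. Applying (T1) to each sample gives (5). The central limit theorem and (T2) give contiguity. ∎

## 4. The key proposition

A *contrast* is a deterministic real array $(c_{ij})$ with $\sum c_{ij}=0$ and $\sum c_{ij}^2\le1$. Suppose the $n$ random elements $Y_{ij}\in\mathbb S$ are exchangeable. The off-diagonal products of the $c_{ij}$ sum to $-\sum c_{ij}^2$, so
$$E\Big|\sum c_{ij}Y_{ij}\Big|^2=\Big(\sum c_{ij}^2\Big)\big(E|Y_{11}|^2-E\langle Y_{11},Y_{21}\rangle\big)\le2E|Y_{11}|^2.\tag{7}$$

**Proposition 2.** *For every sequence of contrasts,*
$$\sum c_{ij}W_{ij}(\hat\vartheta)=\sum c_{ij}\psi_K(\varepsilon_{ij})+o_P(1).$$

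*Proof.* Choose even, smooth, compactly supported functions $\psi_n:\mathbb R^k\to\mathbb S$ such that, for all $x$,
$$\psi_n\to\psi_K\text{ in }L^2(p),\qquad(1+|x|)\,|\nabla\psi_n(x)|+|\nabla^2\psi_n(x)|\le N^{1/4}.\tag{8}$$
To obtain them, take any $C_c^\infty$ sequence that starts with $0$ and converges to $\psi_K$. Its even parts also converge to $\psi_K$, because $p$ and $\psi_K$ are even. Among the first $N$ of these even parts, let $\psi_n$ be the last that satisfies the bound. Its index tends to infinity with $N$.

Let $\vartheta_n$ be a *deterministic* sequence of null parameters with $\rho_n(\vartheta_n,\vartheta)$ bounded.

**Step 1: from ranks to $\psi_n$.** We first show that $W_{11}(\vartheta)-\psi_K(\varepsilon_{11})\to0$ in $L^2$. Given $\varepsilon_{11}$, the variable $R_{11}-1$ is binomial with parameters $n-1$ and $G(|\varepsilon_{11}|)$. As $K$ is continuous, the difference tends to $0$ in probability.

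Next, $R_{11}/(n+1)$ has the law of $\lceil nU\rceil/(n+1)$, with $U$ uniform on $(0,1)$. This number lies in $[U/2,(1+U)/2]$, where by monotonicity $|K|$ is at most
$$\sum_{r=1,2}\big(|K_r(U/2)|+|K_r((1+U)/2)|\big).$$
This bound is square-integrable and does not depend on $n$. So $|W_{11}(\vartheta)|^2$ is uniformly integrable, and the convergence holds in $L^2$. By (8),
$$e_n:=E|W_{11}(\vartheta)-\psi_n(\varepsilon_{11})|^2\to0.$$

Under $P_{\vartheta_n}$, the residuals $Z_{ij}(\vartheta_n)$ are i.i.d. with density $p$. The differences $W_{ij}(\vartheta_n)-\psi_n(Z_{ij}(\vartheta_n))$ are therefore exchangeable, with second moment $e_n$. By (7),
$$\sum c_{ij}\big\{W_{ij}(\vartheta_n)-\psi_n(Z_{ij}(\vartheta_n))\big\}=o_P(1)\tag{9}$$
under $P_{\vartheta_n}$. Since $P_{\vartheta_n}=P_{n,h_n}$ for a bounded sequence $h_n$, contiguity gives (9) under $P_\vartheta$ too.

**Step 2: parity.** We can write $Z_{ij}(\vartheta_n)=A\varepsilon_{ij}+a_i$, with deterministic $A$ and $a_i$ satisfying
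$$|A-I|=O(N^{-1/2}),\qquad|a_i|=O(n_i^{-1/2}).$$
The matrix $A$ is the same for all samples, because $\vartheta_n$ is null. Consider the independent variables
$$Y_{ij}=\psi_n(A\varepsilon_{ij}+a_i)-\psi_n(\varepsilon_{ij}).$$

*Variance.* The segment from $x$ to $Ax+a_i$ has length $O(N^{-1/2})(1+|x|)$. For large $n$, each point $y$ on it therefore satisfies $1+|y|\ge(1+|x|)/2$. By (8), $|Y_{ij}|=O(N^{-1/4})$ uniformly. Hence $\sum c_{ij}Y_{ij}$ has variance $O(N^{-1/2})$.

*Mean.* The function $\mu_n(a)=E\psi_n(A\varepsilon+a)$ is even, because $\psi_n$ and $p$ are. So $\nabla\mu_n(0)=0$, and (8) gives $|\mu_n(a)-\mu_n(0)|\le N^{1/4}|a|^2$. Using $\sum c_{ij}=0$ and then $\sum_j|c_{ij}|\le\sqrt{n_i}$, we get
$$E\sum c_{ij}Y_{ij}=\sum c_{ij}\{\mu_n(a_i)-\mu_n(0)\}=O\Big(\sum_i\sqrt{n_i}\,\frac{N^{1/4}}{n_i}\Big)=O(N^{-1/4}).$$

Thus $\sum c_{ij}Y_{ij}=o_P(1)$. Moreover $\sum c_{ij}(\psi_n-\psi_K)(\varepsilon_{ij})=o_P(1)$, by (7) and (8). Adding these two relations to (9) gives
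$$r_n(\vartheta_n):=\sum c_{ij}\{W_{ij}(\vartheta_n)-\psi_K(\varepsilon_{ij})\}=o_P(1).\tag{10}$$

**Step 3: the estimator.** Fix $b,\eta>0$. Let $F_n$ consist of $\vartheta$ and the possible values of $\hat\vartheta$ within $\rho_n$-distance $b$ of $\vartheta$. Then
$$P(|r_n(\hat\vartheta)|>\eta)\le P(\rho_n(\hat\vartheta,\vartheta)>b)+\#F_n\cdot\max_{\vartheta'\in F_n}P(|r_n(\vartheta')|>\eta).$$
The last term tends to $0$, by (D) and by (10) applied to a maximizing sequence. Now let $b\to\infty$ and use (D) again. ∎

## 5. Proof of (i) and (ii)

The $l$th component of $T_n$ is $\sum c_{ij}W_{ij}(\hat\vartheta)$ with $c_{ij}=\sqrt{n_l}\,(1_{\{i=l\}}/n_l-1/n)$. These coefficients sum to $0$, and their squares sum to $1-\lambda_{n,l}$. Proposition 2 therefore gives
$$T_n=\Pi_n\xi_n^K+o_P(1).\tag{11}$$

The direction $\omega=\varepsilon/|\varepsilon|$ is uniform on the sphere and independent of the uniform variable $G(|\varepsilon|)$. For $A,B\in\mathbb S$,
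$$E\,\omega\omega^\top=\frac Ik,\qquad E\big[(\omega^\top A\omega)(\omega^\top B\omega)\big]=\frac{\operatorname{tr}A\operatorname{tr}B+2\langle A,B\rangle}{k(k+2)}.$$
(The second formula is the corresponding standard Gaussian moment divided by $E(\chi_k^2)^2=k(k+2)$.) So, for square-integrable scores $K,K'$ with integral $k$, we have $E\psi_K(\varepsilon)=I$ and
$$\begin{aligned}\operatorname{Cov}\big(\langle A,\psi_K(\varepsilon)\rangle,\langle B,\psi_{K'}(\varepsilon)\rangle\big)&=\mathcal J(K,K')\frac{\operatorname{tr}A\operatorname{tr}B+2\langle A,B\rangle}{k(k+2)}-\operatorname{tr}A\operatorname{tr}B\\&=\langle A,C_{K,K'}B\rangle.\end{aligned}$$
Also, $\xi_n^K$ and $\zeta_n$ are uncorrelated, since the summands of the first are even in $\varepsilon_{ij}$ and those of the second are odd.

Suppose that $\lambda_n\to\lambda$ and $h_n\to h=(t,H)$. By the central limit theorem, $\xi_n^K$ and $\langle h,\Delta_n\rangle$ are jointly asymptotically normal, with cross-covariance $\frac12C_{K,K_g}H$. The projection $\Pi$ commutes with the operators (2). So (5), (11) and (T2) give
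$$C_K^{-1/2}T_n\Rightarrow\mathcal N\big(\tfrac12C_K^{-1/2}C_{K,K_g}\Pi H,\ \Pi\big)\quad\text{under }P_{n,h_n}.\tag{12}$$
Hence $Q_K\Rightarrow\chi_d^2(\kappa)$, where $\kappa$ is the squared norm of the mean. By Lagrange's identity,
$$\kappa=\tfrac14\sum_{i<l}\big|C_K^{-1/2}C_{K,K_g}D_{il}\big|^2.$$
Substituting (2) gives (4).

Now assume only (B), and let $h_n$ be bounded with $P_{n,h_n}$ null. Every subsequence has a further subsequence on which $\lambda_n$ and $h_n$ converge. The limit satisfies $\Pi H=0$, so $\kappa=0$. Thus $Q_K\Rightarrow\chi^2_d$ under $P_{n,h_n}$ along the whole sequence. This includes the case $h_n=0$, and it proves (i) and (ii). ∎

## 6. Proof of (iii)

Let $K=K_g$, and work along a subsequence on which $\lambda_n$ converges. By Section 5,
$$\Gamma(t,H)=\big(k^{-1}E[\varphi_g(|\varepsilon|)^2]\,t,\ \tfrac14C_KH\big).$$
This is positive definite, since neither $g$ nor $K$ is constant. Extend $\Pi$ by zero on the location coordinates; it commutes with $\Gamma$. Put
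$$\gamma=\Gamma^{1/2}h,\qquad\delta=|\Pi\gamma|,\qquad Y_n=\Gamma^{-1/2}\Delta_n.$$
Under $P_{n,0}$ we have $Y_n\Rightarrow Y\sim\mathcal N(0,I)$.

By (11), $Q_K=|\Pi Y_n|^2+o_P(1)$, so $Q_K$ is asymptotically equivalent to the parametric statistic (4.3) of [HP]. The mean in (12) is now $\Pi\gamma$, so
$$E_{n,h}\phi^K_n\to\pi(\delta):=P\big(\chi_d^2(\delta^2)>\chi^2_{d;1-\alpha}\big).\tag{13}$$

Let $\phi\in\mathcal C_\alpha$. Every subsequence has a further subsequence on which $(\phi_n,Y_n)\Rightarrow(\phi_\infty,Y)$ under $P_{n,0}$. Put $\bar\phi(Y)=E[\phi_\infty\mid Y]$. Along this subsequence, (5) and (T2) give, whenever $h_n\to h$,
$$E_{n,h_n}\phi_n\to E\big[\phi_\infty e^{\langle\gamma,Y\rangle-|\gamma|^2/2}\big]=E\bar\phi(Y+\gamma).$$
If $\Pi\gamma=0$, the null local parameters $h_n=(t,H-\Pi_nH)$ converge to $h$. So $\bar\phi$ is a level-$\alpha$ test of the hypothesis $\Pi\gamma=0$ in the model $\mathcal N(\gamma,I)$. We apply the Neyman–Pearson lemma twice.

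*The envelope.* Let $\delta>0$, let $\Phi$ be the standard normal distribution function, and put $z=\Phi^{-1}(1-\alpha)$. Testing $\mathcal N(\gamma-\Pi\gamma,I)$ against $\mathcal N(\gamma,I)$ shows that $E\bar\phi(Y+\gamma)\le\Phi(\delta-z)$. By (12), the rank test that rejects when
$$\langle\Pi\gamma/\delta,\ C_K^{-1/2}T_n\rangle>z$$
belongs to $\mathcal C_\alpha$ and attains this bound in the limit. Hence $\beta^*(h)=\Phi(\delta-z)$.

*Average power.* Fix $\delta>0$, and let $\nu$ be the uniform law on the sphere of radius $\delta$ in the range of $\Pi$. The likelihood ratio of $\int\mathcal N(\gamma,I)\,d\nu(\gamma)$ to $\mathcal N(0,I)$ at the point $y$ is
$$e^{-\delta^2/2}\int\cosh\big(|\Pi y|\,\langle\gamma,e_1\rangle\big)\,d\nu(\gamma),$$
where $e_1$ is any unit vector in that range. This is strictly increasing in $|\Pi y|$. So the level-$\alpha$ test with greatest $\nu$-average power is the chi-square test, whose power on the sphere is $\pi(\delta)$. Some $\gamma$ on the sphere therefore satisfies
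$$\liminf_nE_{n,h}\phi_n\le E\bar\phi(Y+\gamma)\le\pi(\delta).$$

This holds for every $\delta>0$. Together with (13), it gives
$$\operatorname{reg}(\phi)\ge\sup_{\delta>0}\{\Phi(\delta-z)-\pi(\delta)\}=\operatorname{reg}(\phi^K).$$
Since $\phi^K\in\mathcal C_\alpha$ by (ii), this proves (iii). ∎

The level of the competitor $\phi$ was used only at the given $(\vartheta,g)$. So $\phi^{K_g}$ is also most stringent among tests that need to be valid only at $g$.

## 7. A remark on assumption (C)

In [HP], $K$ is said to be square-integrable and a difference of two increasing functions. We have read this in the customary way, with both increasing functions square-integrable. The same reading is used in [HP] when the proof of Proposition A.1 reduces to monotone $K$.

Without this reading the theorem is false. Put $M_n=(n!)^2$ and $K=k+\sum_{n\ge2}w_n$. Here the $w_n$ are continuous and piecewise linear, are supported on disjoint short intervals around the points $1/(n+1)$, and satisfy
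$$\int w_n=0,\qquad\int w_n^2\le2^{-n},\qquad\sup|w_n|=w_n\big(1/(n+1)\big)=M_n.$$
Then $K$ is continuous and square-integrable. It is locally of bounded variation, so it is a difference of two increasing functions.

At sample size $n$, rank $1$ has score $k+M_n$, and every other score is within $M_{n-1}$ of $k$. If sample $i$ contains rank $1$ and $l\ne i$, then
$$\operatorname{tr}(S_i-S_l)\ge M_n/n-2M_{n-1}=(n-2)M_{n-1}.$$
By (3), $Q_K\to\infty$ under the null hypothesis.
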